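\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\e}{\epsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\de}{\left.\frac{d}{d\epsilon}\right|_{\epsilon=0}}
\def\fpd#1#2{\frac{\partial #1}{\partial #2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A direct proof of Routhian reduction\\ for quasi-invariant Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Langerock, Cantrijn and
Vankerschaver: if a Lagrangian changes by a total time derivative under a group
action, then its Marsden-Weinstein reduction is the Lagrangian system defined by
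the Routhian and a gyroscopic force. The proof stays on the tangent bundle. It
rests on one formula, which says that the derivative of the Routhian along the
group velocities is the deviation of the momentum from its prescribed value. The
same argument shows that the compatibility condition on the connection can be
dropped, provided one term is added to the Routhian. We illustrate this with a
charged particle in the Landau gauge.
\end{abstract}

\section{Introduction and outline}

Routh's method eliminates symmetry variables from a Lagrangian system at a fixed
value of the momentum. For non-abelian groups it has been derived from Hamilton's
principle~\cite{JM,MRS} and from the Euler-Lagrange vector field~\cite{CM}.
Langerock, Cantrijn and Vankerschaver~\cite{LCV} identified it with
Marsden-Weinstein reduction (MW-reduction for short), and their main theorem
extends it to quasi-invariant Lagrangians. To prove that theorem they compute the
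non-equivariance cocycle, introduce an affine action on $T^*Q$, adapt cotangent
bundle reduction to this action, and carry the result back to a quotient of $TQ$,
which is described by means of the adjoint bundle. A composite of three maps is
then recognized as the fibre derivative of the Routhian.

Our purpose is to prove the whole theorem without these constructions. We use
only the abstract MW-theorem, which is needed to state the result, together with
the implicit function theorem and basic facts on principal bundles. Both the
invariance of the Routhian and the reduced symplectic form are read off from
formula~\eqref{eq:key} below.

Later treatments provide the closest precedents. Langerock, Mestdag and
Vankerschaver~\cite{LMV} reduce invariant Lagrangians with a magnetic term, again
by way of cotangent bundle reduction. Garc\'{\i}a-Tora\~no Andr\'es, Langerock and
Cantrijn~\cite{GLC} obtain the reduction of such systems from a general theory of
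transformations between magnetic Lagrangian systems. They pull back the
Poincar\'e-Cartan form along a parametrization of the momentum level, and the map
$s$ in our Lemma~\ref{lem:reduced} is an instance of their transformations. That
the momentum level is a stationary set of the Routhian is classical, and it is
used for invariant Lagrangians in~\cite{JM,LC,GU}. We borrow these two ideas. What
we add is that the formula behind the stationarity also disposes of the
quasi-invariance (Lemma~\ref{lem:invariance}), so that no magnetic reduction
theorem or theory of transformations has to be developed first.

\paragraph{A single quasi-cyclic coordinate.}
The mechanism can be seen in coordinates. Suppose that
$\partial L/\partial q^1=\dot q^i\,\partial f/\partial q^i$ for a function $f(q)$,
so that $J=\partial L/\partial\dot q^1-f$ is conserved. Take a 1-form
$\alpha=\alpha_i\,dq^i$ with $\alpha_1=\mu+f$ and put $R=L-\alpha_i\dot q^i$. Then
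\[
\fpd{R}{\dot q^1}=J-\mu .
\]
Assume that $J=\mu$ can be solved for $\dot q^1$, and let $\Ro$ be the result of
substituting the solution in $R$. Eliminating a variable at a stationary point
does not affect the other first derivatives. On the level $J=\mu$ we therefore have
\[
\fpd{L}{\dot q^1}=\alpha_1,\qquad
\fpd{L}{\dot q^k}=\fpd{\Ro}{\dot q^k}+\alpha_k\quad(k\geq2).
\]
Multiplying by $dq^i$ and summing, we find that the Poincar\'e-Cartan 1-forms of
$L$ and $\Ro$ differ by $\alpha$. Multiplying by $\dot q^i$ instead, we find that
their energies agree. The general proof consists of this computation and a check
that $R$ and $d\alpha$ pass to the quotient.

\paragraph{Plan of the paper.}
Section~\ref{sec:quasi} contains the definitions and the momentum map. The theorem
of~\cite{LCV} is proved in section~\ref{sec:routh}, where it appears as
Theorem~\ref{thm:main}. In section~\ref{sec:any} we remove the condition on the
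connection, and section~\ref{sec:exam} gives an example.

\section{Quasi-invariant Lagrangians}\label{sec:quasi}

\subsection{Lagrangian systems and symplectic reduction}

\paragraph{Notations.}
All maps are smooth. A Lie group $G$ acts freely and properly on the right on a
connected manifold $Q$, by $\Psi_g(q)=qg$. We write $vg=T\Psi_g(v)$ for the lifted
action, which is also free and proper, and $\tau:TQ\to Q$ and $\pi:Q\to N=Q/G$ for
the projections. The vertical vectors at $q$, i.e.\ those in $\ker T\pi$, are the
values $\xi_Q(q)$ of the infinitesimal generators, $\xi\in\lag$. They satisfy
\begin{equation}\label{eq:ad}
\xi_Q(q)\,g=(\Ad_{g^{-1}}\xi)_Q(qg).
\end{equation}
We put $\langle\Ad_g^*\mu,\xi\rangle=\langle\mu,\Ad_g\xi\rangle$. A principal
connection is an equivariant $\lag$-valued 1-form $\A$ with $\A(\xi_Q)=\xi$. Its
kernel consists of the horizontal vectors and is a $G$-invariant complement to the
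vertical ones. A 1-form on $Q$ is also regarded as a function on $TQ$.

\paragraph{Lagrangian systems.}
The fibre derivative, Poincar\'e-Cartan form and energy of a function $L$ on $TQ$
are given, for $v,u\in T_qQ$ and $X\in T_v(TQ)$, by
\[
\langle\F L(v),u\rangle=\de L(v+\e u),\quad
\theta_L(X)=\langle\F L(v),T\tau(X)\rangle,\quad
E_L(v)=\langle\F L(v),v\rangle-L(v).
\]
As in~\cite{LCV}, the Lagrangian $L$ is assumed throughout to be regular: $\F L$
is a diffeomorphism, so that $\Omega_L=d\theta_L$ is symplectic.

An \emph{intrinsically constrained} Lagrangian on a bundle $P\to N$ is a function
$\Ro$ on $M=TN\times_NP$. Let $\overline\tau:M\to N$ and $\overline\pi_2:M\to P$
be the projections. For $m=(w,y)\in M$, $Y\in T_mM$ and $w'$ in the same tangent
space as $w$, we define
\[
\langle\F\Ro(m),w'\rangle=\de\Ro(w+\e w',y),\quad
\theta_\Ro(Y)=\langle\F\Ro(m),T\overline\tau(Y)\rangle,\quad
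E_\Ro(m)=\langle\F\Ro(m),w\rangle-\Ro(m).
\]
Thus $\Omega_\Ro=d\theta_\Ro$ is the pull-back under $\F\Ro$ of the canonical
2-form on $T^*N$. Take adapted coordinates $(x^i,y^a)$ on $P$ and $(x^i,w^i,y^a)$
on $M$. The Euler-Lagrange equations of $\Ro$, with the \emph{gyroscopic force} of
a 2-form $\B$ on $P$, are the following equations for a curve
$c(t)=(x(t),y(t))$ in $P$:
\begin{equation}\label{eq:EL}
\left(\frac{d}{dt}\fpd{\Ro}{w^i}-\fpd{\Ro}{x^i}\right)dx^i-\fpd{\Ro}{y^a}\,dy^a
=-i_{\dot c}\B,\qquad\text{where } w^i=\dot x^i .
\end{equation}

\paragraph{Symplectic reduction.}
We quote the MW-theorem for a momentum map that need not be
equivariant~\cite{MW,OR}. The Hamiltonian vector field of $H$ is defined by
$i_{X_H}\Omega=-dH$.

\begin{theorem}[Marsden-Weinstein reduction]\label{thm:MW}
Let $G$ act freely, properly and symplectically on the right on a connected
symplectic manifold $(S,\Omega)$, and let $J:S\to\lag^*$ satisfy
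$i_{\xi_S}\Omega=-d\langle J,\xi\rangle$ for all $\xi\in\lag$. Then
$\sigma(g^{-1})=J(zg)-\Ad_g^*J(z)$ is independent of $z\in S$, and
$\mu\mapsto\Ad_g^*\mu+\sigma(g^{-1})$ is an action of $G$ on $\lag^*$. Let $\mu$
be a value of $J$ and $G_\mu$ its isotropy group for this action. Then
$J^{-1}(\mu)$ is a $G_\mu$-invariant submanifold, and $J^{-1}(\mu)/G_\mu$ has a
unique 2-form that pulls back to the restriction of $\Omega$. This form is
symplectic. A $G$-invariant function $H$ induces a function $h$ on the quotient,
and $X_H$ is tangent to $J^{-1}(\mu)$ and projects to $X_h$.
\end{theorem}

We shall not need to compute $\sigma$. As in~\cite{LMV}, we write the definition
of $G_\mu$ in the form
\begin{equation}\label{eq:iso}
J(zg)-\mu=\Ad_g^*\big(J(z)-\mu\big)\qquad\text{for } g\in G_\mu,\ z\in S.
\end{equation}

\subsection{The momentum map}

\begin{definition}
The system $(Q,L,F)$ is quasi-invariant if $F:G\times Q\to\R$,
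$(g,q)\mapsto F_g(q)$, satisfies
\begin{equation}\label{eq:quasi}
L(vg)=L(v)+dF_g(v)\qquad\text{for } v\in TQ,\ g\in G.
\end{equation}
In that case $f:Q\to\lag^*$ and $J:TQ\to\lag^*$ are defined, for $v\in T_qQ$, by
\[
\langle f,\xi\rangle=f_\xi=\de F_{\exp\e\xi},\qquad
\langle J(v),\xi\rangle=\langle\F L(v),\xi_Q(q)\rangle-f_\xi(q).
\]
The system is $G$-regular if $\xi\mapsto J(v+\xi_Q(q))$ is a diffeomorphism
$\lag\to\lag^*$ for all $q\in Q$, $v\in T_qQ$.
\end{definition}

The first lemma is Noether's theorem, and allows us to apply
Theorem~\ref{thm:MW} to $(TQ,\Omega_L)$.

\begin{lemma}\label{lem:noether}
The form $\Omega_L$ and the energy $E_L$ are $G$-invariant, and
$i_{\xi_{TQ}}\Omega_L=-d\langle J,\xi\rangle$.
\end{lemma}
\begin{proof}
The fibre derivative of~\eqref{eq:quasi} is
\begin{equation}\label{eq:FL}
\langle\F L(vg),ug\rangle=\langle\F L(v),u\rangle+dF_g(u).
\end{equation}
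With $u=v$ this gives $E_L(vg)=E_L(v)$. With $u=T\tau(X)$ it gives
$(T\Psi_g)^*\theta_L=\theta_L+\tau^*dF_g$. Hence $\Omega_L$ is invariant and
$\mathcal L_{\xi_{TQ}}\theta_L=\tau^*df_\xi$. By Cartan's formula,
$i_{\xi_{TQ}}\Omega_L=-d\big(\theta_L(\xi_{TQ})-\tau^*f_\xi\big)
=-d\langle J,\xi\rangle$.
\end{proof}

\section{Routhian reduction}\label{sec:routh}

In this section $(Q,L,F)$ is quasi-invariant, $\mu$ is a value of $J$, and $\A$ is
a principal connection with $DF_g=0$ for all $g\in G$. This condition means that
$dF_g$ vanishes on horizontal vectors. We write
\[
C=J^{-1}(\mu),\qquad P=Q/G_\mu,\qquad M=TN\times_NP,
\]
and $[q]$ for the image of $q$ in $P$.

\subsection{The Routhian}

Consider the 1-form $\alpha=\langle\mu+f,\A\rangle$ on $Q$ and the function
$R=L-\alpha$ on $TQ$. Only two of their properties will be used:
\begin{enumerate}
\item[(a)] $\alpha(\xi_Q)=\langle\mu,\xi\rangle+f_\xi$ for all $\xi\in\lag$;
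\item[(b)] $R(vg)=R(v)$ for all horizontal $v$ and all $g\in G$.
\end{enumerate}
Property (a) holds because $\A(\xi_Q)=\xi$. Property (b) follows
from~\eqref{eq:quasi}, since $\alpha(v)$, $\alpha(vg)$ and $dF_g(v)$ all vanish
for horizontal $v$. From (a) and the definition of $J$ we obtain the formula on
which the proof rests:
\begin{equation}\label{eq:key}
\langle\F R(v),\xi_Q(q)\rangle=\langle J(v)-\mu,\xi\rangle
\qquad\text{for } v\in T_qQ,\ \xi\in\lag.
\end{equation}

\begin{lemma}\label{lem:invariance}
The function $R$ is $G_\mu$-invariant, and $d\alpha$ is the pull-back of a 2-form
$\B$ on $P$.
\end{lemma}
\begin{proof}
Let $g\in G_\mu$, $v\in T_qQ$ and $\xi\in\lag$. By~\eqref{eq:ad}, \eqref{eq:key}
and~\eqref{eq:iso},
\[
\de R\big((v+\e\xi_Q(q))g\big)=\langle J(vg)-\mu,\Ad_{g^{-1}}\xi\rangle
=\langle J(v)-\mu,\xi\rangle=\de R\big(v+\e\xi_Q(q)\big).
\]
So $R(vg)-R(v)$ does not change when a vertical vector is added to $v$. It
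vanishes for horizontal $v$ by (b), and therefore for all $v$.

In view of~\eqref{eq:quasi}, this invariance says that
$\Psi_g^*\alpha=\alpha+dF_g$ for $g\in G_\mu$. Hence $d\alpha$ is
$G_\mu$-invariant, and $\mathcal L_{\xi_Q}\alpha=df_\xi$ for $\xi$ in the Lie
algebra of $G_\mu$. For such $\xi$, Cartan's formula and (a) give
$i_{\xi_Q}d\alpha=df_\xi-d(\alpha(\xi_Q))=0$. Thus $d\alpha$ descends to $P$.
\end{proof}

\subsection{The reduced phase space}

\begin{lemma}\label{lem:reduced}
Let the system be $G$-regular. Then the map $\rho:C\to M$,
$\rho(v)=(T\pi(v),[\tau(v)])$, induces a diffeomorphism $C/G_\mu\to M$. The
Routhian $\Ro$, defined on $M$ by $\Ro\circ\rho=R|_C$, satisfies
\begin{equation}\label{eq:envelope}
\langle\F L(v),u\rangle=\langle\F\Ro(\rho(v)),T\pi(u)\rangle+\alpha(u)
\qquad\text{for } v\in C\cap T_qQ,\ u\in T_qQ.
\end{equation}
\end{lemma}
\begin{proof}
Let $(w,q)\in TN\times_NQ$. The vectors in $T_qQ$ that project to $w$ are
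$w^h_q+\xi_Q(q)$, $\xi\in\lag$, where $w^h_q$ is the horizontal lift. By
$G$-regularity exactly one of them, say $s(w,q)$, lies in $C$, and $s$ is smooth
by the implicit function theorem. So $v\mapsto(T\pi(v),\tau(v))$ is a
diffeomorphism $C\to TN\times_NQ$ with inverse $s$. It is equivariant when $G_\mu$
acts on the second factor only, and passing to the quotients proves the first
claim.

By Lemma~\ref{lem:invariance}, $\Ro$ is well defined and smooth, with
$\Ro(w,[q])=R(s(w,q))$. Let $v=s(w,q)$, and let $u'\in T_qQ$ be the derivative at
$\e=0$ of the curve $s(w+\e\,T\pi(u),q)$ in the vector space $T_qQ$. Then
$T\pi(u')=T\pi(u)$, so $u'-u$ is vertical. Since $J(v)=\mu$,
formula~\eqref{eq:key} shows that $\F R(v)$ annihilates $u'-u$. The chain rule now
gives
\[
\langle\F\Ro(\rho(v)),T\pi(u)\rangle=\langle\F R(v),u'\rangle
=\langle\F R(v),u\rangle=\langle\F L(v),u\rangle-\alpha(u).\qedhere
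\]
\end{proof}

\begin{theorem}[{\cite[Theorem 8]{LCV}}]\label{thm:main}
Suppose that $(Q,L,F)$ is quasi-invariant and $G$-regular, that $\A$ is a
principal connection with $DF_g=0$ for all $g\in G$, and that $\mu$ is a value of
$J$. Then $\rho$ identifies the MW-reduction of $(TQ,\Omega_L)$ at $\mu$ with
\[
\big(T(Q/G)\times_{Q/G}Q/G_\mu,\ \Omega_\Ro+\overline\pi_2^*\B\big),
\]
and the reduced Hamiltonian with $E_\Ro$. The integral curves of the reduced
Hamiltonian vector field are exactly the curves $(\dot x(t),c(t))$, where $c(t)$
is a curve in $Q/G_\mu$, with projection $x(t)$ in $Q/G$, that solves the
Euler-Lagrange equations~\eqref{eq:EL} of $\Ro$ with the gyroscopic force of $\B$.
\end{theorem}
\begin{proof}
Note that $\overline\tau\circ\rho=\pi\circ\tau$ and
$\overline\pi_2(\rho(v))=[\tau(v)]$. In~\eqref{eq:envelope} take first
$u=T\tau(X)$ with $X\in T_vC$, and then $u=v$. As identities on $C$, we obtain
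\[
\theta_L=\rho^*\theta_\Ro+\tau^*\alpha,\qquad E_L=\rho^*E_\Ro .
\]
The exterior derivative of the first identity is $\Omega_L=\rho^*\Omega$, with
$\Omega=\Omega_\Ro+\overline\pi_2^*\B$. By Theorem~\ref{thm:MW} and
Lemma~\ref{lem:reduced}, $\Omega$ is the reduced symplectic form and $E_\Ro$ is
the reduced Hamiltonian.

For the equations of motion put $p_i=\partial\Ro/\partial w^i$, so that
$\Omega=dp_i\wedge dx^i+\overline\pi_2^*\B$ and $E_\Ro=p_iw^i-\Ro$. A vector
annihilated by all of $dp_i,dx^i,dy^a$ lies in the kernel of $\Omega$ and is
therefore zero. These $\dim M$ forms are thus a coframe. Along any curve
$\gamma=(x,w,y)$ in $M$, with projection $c=(x,y)$ in $P$, we have
\[
i_{\dot\gamma}\Omega+dE_\Ro=(w^i-\dot x^i)\,dp_i
+\left(\dot p_i-\fpd{\Ro}{x^i}\right)dx^i-\fpd{\Ro}{y^a}\,dy^a+i_{\dot c}\B .
\]
The last term involves only $dx^i$ and $dy^a$. Hence the right-hand side vanishes
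if and only if $w=\dot x$ and~\eqref{eq:EL} holds.
\end{proof}

\paragraph{Comparison with the original statement.}
Our $J$, $\alpha$, $R$, $\Ro$, $\B$ and $\Omega_\Ro$ are denoted in~\cite{LCV} by
$J_L^f$, $\A_\mu^f$, $R^\mu$, $\Ro^\mu$, $\B_\mu^f$ and
$(\F\Ro^\mu)^*\pi_1^*\omega_{Q/G}$, and $\rho$ induces the map called $(p_1,p_2)$
there. The group $G_\mu$ is the same, since the explicit cocycle $\sigma_F$
of~\cite{LCV} is what~\eqref{eq:FL} gives for $\sigma$ on taking
$u=(\Ad_g\xi)_Q(q)$. Finally, $G$-regularity is phrased in~\cite{LCV} on the
bundle $TQ/G_\mu\to M$: the derivative along its fibres of the function induced by
$R$ must be a diffeomorphism onto the dual bundle. By~\eqref{eq:key}, on the fibre
over $(w,[q])$ this derivative is $\xi\mapsto J(w^h_q+\xi_Q(q))-\mu$. A smooth
bundle map over the identity is a diffeomorphism exactly when it is one on each
fibre, so the two definitions agree.

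\section{Arbitrary connections}\label{sec:any}

The condition $DF_g=0$ entered only in checking (b), and it can be avoided by
changing the horizontal part of $\alpha$. A similar freedom in the choice of the
1-form is familiar from cotangent bundle reduction~\cite[\S4.3]{AM}. Let $\lambda$
be the 1-form $q\mapsto\F L(0_q)$. For a principal connection $\A$, let
$\lambda^h$ be the 1-form that agrees with $\lambda$ on horizontal vectors and
vanishes on vertical ones.

\begin{theorem}\label{thm:any}
Suppose that $(Q,L,F)$ is quasi-invariant and $G$-regular, that $\mu$ is a value
of $J$, and that $\A$ is any principal connection. Then the conclusions of
Lemmas~\ref{lem:invariance} and~\ref{lem:reduced} and of Theorem~\ref{thm:main}
hold when $R$, $\Ro$ and $\B$ are constructed from
$\alpha=\langle\mu+f,\A\rangle+\lambda^h$.
\end{theorem}
\begin{proof}
Property (a) is unaffected by the new term. Taking $v=0_q$ in~\eqref{eq:FL} gives
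$\Psi_g^*\lambda=\lambda+dF_g$, so $L-\lambda$ is $G$-invariant. On horizontal
vectors $R=L-\lambda$, which proves (b). The proofs of section~\ref{sec:routh} now
apply unchanged.
\end{proof}

We make no claim of novelty for the invariance of $L-\lambda$; see~\cite{MMSS} for
the general relation between invariant and quasi-invariant Lagrangians. It shows
that $L-\lambda$ and $d\lambda$ form an invariant magnetic Lagrangian system, so
that Theorem~\ref{thm:any} could also be approached through the theory
of~\cite{LMV}.

\section{Example: a charged particle in the Landau gauge}\label{sec:exam}

Let $L=\frac12(\dot x^2+\dot y^2)+bx\dot y$ on $T\R^2$, with $b\neq0$. A
translation by $(a_1,a_2)$ changes $L$ by the total derivative of $a_1by$.

\paragraph{Translations of the plane.}
For $G=\R^2$ we have $f=(by,0)$ and $J=(\dot x-by,\dot y+bx)$, and $G_\mu$ is
trivial. There are no nonzero horizontal vectors, so Theorem~\ref{thm:main}
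applies, with $M=P=\R^2$ and $\alpha=(\mu_1+by)\,dx+\mu_2\,dy$. We find
\[
\Ro=-\tfrac12\big((\mu_1+by)^2+(\mu_2-bx)^2\big),\qquad \B=b\,dy\wedge dx .
\]
Equations~\eqref{eq:EL} become $\dot x=\mu_1+by$ and $\dot y=\mu_2-bx$. This is
the magnetic example of~\cite{LCV} in another gauge.

\paragraph{Translations in one direction.}
Now let $G=\R$ translate $x$ only, so that $G_\mu=G$ and $J=\dot x-by$. For
$a\neq0$ the form $dF_a=ab\,dy$ is nonzero and vanishes on vertical vectors, so no
connection satisfies $DF_a=0$. Theorem~\ref{thm:any} still applies. With $\A=dx$
we have $\lambda^h=bx\,dy$ and $\alpha=d(\mu x+bxy)$. Hence $\B=0$ and
\[
\Ro=\tfrac12\dot y^2-\tfrac12(\mu+by)^2 ,
\]
which is a harmonic oscillator with the cyclotron frequency $|b|$.

\end{document}
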